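\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\alg}[1]{\mathcal{#1}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\ser}[1]{#1\langle\!\langle T\rangle\!\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Polynomials in $c$-free variables via centred resolvents]
{Polynomials in $c$-free random variables\\ via centred resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Celestino, Lehner and Szpojankowski
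  which computes the distribution of a polynomial in conditionally free
  ($c$-free) random variables from a system of matrix equations. The proof
  uses only geometric series and the definitions of $c$-freeness and of Boolean
  cumulants. It covers any number of variables and includes the identification
  of the solution with generating functions of mixed Boolean cumulants.

  As an application we recover the characterization of $c$-freeness by
  partitions with the vertical no-repeat property, on which the original proof
  was built.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Conditional freeness, or $c$-freeness, is the independence of Bo\.zejko,
Leinert and Speicher \cite{BLS} for an algebra equipped with two states
$\varphi$ and $\psi$. It reduces to Voiculescu's freeness when $\varphi=\psi$.
Celestino, Lehner and Szpojankowski \cite{CLS} recently showed how to compute
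the $\varphi$-distribution of an arbitrary polynomial $P$ in $c$-free variables
$X,Y$, and applied this to free denoising. For free variables the corresponding
problem was solved in \cite{BMS,LS}.

Their result reads as follows. Let $P$ have degree $m$, and linearize its
resolvent as $(1-z^mP)^{-1}=u^t(I-zAX-zBY)^{-1}v$ with matrices $A,B$ and
vectors $u,v$. Then
\begin{equation}
  \label{eq:intro}
  \varphi\bigl((1-z^mP)^{-1}\bigr)=u^t(I-zAF_X^\varphi-zBF_Y^\varphi)^{-1}v,
\end{equation}
where $F_X^\chi$ and $F_Y^\chi$, for $\chi\in\{\varphi,\psi\}$, are generating
functions of mixed Boolean cumulants. They satisfy
\[
  F_X^\chi=\tilde\eta_X^\chi\bigl(z(I-zBF_Y^\psi)^{-1}A\bigr),
  \qquad
  F_Y^\chi=\tilde\eta_Y^\chi\bigl(z(I-zAF_X^\psi)^{-1}B\bigr),
\]
with $\tilde\eta$ the shifted Boolean transform. Moreover, the inverse matrices
in these two equations are generating functions of Boolean cumulants whose
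entries are powers of $X$ and $Y$.

The proof in \cite{CLS} starts from the vanishing of mixed free and $c$-free
cumulants. With a structure theorem for coloured noncrossing partitions
\cite{FMNS}, this yields a formula for mixed Boolean cumulants in terms of the
vertical no-repeat property (VNRP). That formula and the one for cumulants of
products are then translated into the calculus of derivations of \cite{LS},
which is amplified to matrices and applied to the resolvent.

In this paper we prove the whole statement (Theorem~\ref{thm:main}) without any
of these ingredients. We use two tools:
\begin{itemize}
 \item the expansion of a resolvent into alternating products. We apply it
  twice, to the random variables and to their scalar substitutes, and
  $c$-freeness matches the two expansions term by term;
 \item generic coefficients. When $zA$ and $zB$ are replaced by noncommuting
  indeterminates, the mixed Boolean cumulants can be read off from the first
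  and last letters of words.
\end{itemize}

Both tools have a history. The expansion goes back to harmonic analysis on free
products of groups; see \cite{Woess} and the references in \cite[\S3.1]{Lehner}.
Haagerup \cite{Haagerup} and Lehner \cite[Proposition~3.2 and
Theorem~3.3]{Lehner} used it, with centred resolvents, to prove additivity of
the $R$-transform. Arizmendi, Ballesteros and Torres-Ayala \cite[\S5]{ABT}
adapted Haagerup's argument to the scalar $c$-free $R$-transform. These are the
closest predecessors of our Lemma~\ref{lem:substitution}. Encoding joint
distributions by noncommutative power series is standard; see
\cite[Lecture~16]{NS} and, for two states, \cite{Anshelevich}. It is also known
that $c$-free convolution is governed by the free subordination functions
\cite{Belinschi}; for the operator-valued theory see \cite{BPV,BBGS}. This
offers another route to formulas like \eqref{eq:intro}, which however takes
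the additivity of operator-valued $R$-transforms as its input.

Our contribution is to centre the resolvents directly at the solution of the
fixed point system, so that no $R$-transform or compositional inverse appears,
and to do so with generic coefficients, so that the statements about cumulants
follow by comparing coefficients.

Section~\ref{sec:prelim} collects the definitions. Section~\ref{sec:main}
contains the complete proof of the main theorem. In Section~\ref{sec:vnrp},
which is not needed for that proof, we deduce the VNRP formula.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Two-state probability spaces}
Let $\alg M$ be a unital complex algebra with unital linear functionals
$\varphi$ and $\psi$. We need neither positivity nor traciality. Throughout,
$\chi$ stands for either of $\varphi,\psi$. A tuple of indices is
\emph{alternating} if neighbouring entries are different.

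\begin{definition}
  Unital subalgebras $\alg A_1,\dots,\alg A_n\subseteq\alg M$ are
  \emph{$c$-free} if
  \begin{equation}
    \label{eq:cfree}
    \chi(u_1u_2\dotsm u_k)=\chi(u_1)\chi(u_2)\dotsm\chi(u_k),
    \qquad \chi\in\{\varphi,\psi\},
  \end{equation}
  whenever $(i_1,\dots,i_k)$ is alternating, $u_j\in\alg A_{i_j}$ and
  $\psi(u_j)=0$ for all $j$. The case $\chi=\psi$ is freeness with respect to
  $\psi$. Elements are $c$-free if the unital subalgebras they generate are.
\end{definition}

\subsection{Formal power series}
For a finite alphabet $T$, let $\ser{\alg M}$ be the algebra of formal series
of words in $T$ with coefficients in $\alg M$. The letters commute with $\alg M$
but not with each other. A series is \emph{scalar} if its coefficients lie in
$\IC$, and \emph{proper} if its constant term is zero. For proper $p$ we have
$(1-p)^{-1}=\sum_{k\ge0}p^k$. All infinite sums below are finite in each degree.

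Linear functionals act on series coefficientwise, and on matrices entrywise.
Thus scalar series can be pulled out of $\chi$ on either side. Moreover,
\eqref{eq:cfree} remains true for series $u_j\in\ser{\alg A_{i_j}}$ with
$\psi(u_j)=0$: every coefficient of $u_j$ is then $\psi$-centred, and it
suffices to multiply out.

\subsection{Boolean cumulants}
The \emph{Boolean cumulants} $\beta_k^\chi:\alg M^k\to\IC$ are defined by the
recursion
\begin{equation}
  \label{eq:recursion}
  \chi(x_1\dotsm x_k)
  =\sum_{l=1}^k\beta_l^\chi(x_1,\dots,x_l)\,\chi(x_{l+1}\dotsm x_k).
\end{equation}
Take finitely many $x_i\in\alg M$ and proper scalar series $s_i$. Multiplying
the recursion for $x_{i_1}\dotsm x_{i_k}$ by $s_{i_1}\dotsm s_{i_k}$ and summing
gives
\begin{equation}
  \label{eq:Meta}
  \chi\Bigl(\bigl(1-\sum_i s_ix_i\bigr)^{-1}\Bigr)
  =\Bigl(1-\sum_{k\ge1}\sum_{i_1,\dots,i_k}
  \beta_k^\chi(x_{i_1},\dots,x_{i_k})\,s_{i_1}\dotsm s_{i_k}\Bigr)^{-1}.
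\end{equation}
For a single variable this reads
\begin{equation}
  \label{eq:Meta1}
  \chi\bigl((1-sx)^{-1}\bigr)=\bigl(1-s\,\tilde\eta_x^\chi(s)\bigr)^{-1},
  \qquad\text{where}\quad
  \tilde\eta_x^\chi(s)=\sum_{k\ge1}\beta_k^\chi(x,\dots,x)\,s^{k-1}.
\end{equation}

The main theorem involves the following functionals from \cite{LS,CLS}. They
live on the free algebra $\alg M=\IC\langle X_1,\dots,X_n\rangle$, to which the
joint distributions of any $n$ random variables can be pulled back.

\begin{definition}
  \label{def:functionals}
  The \emph{blocks} of a monomial $W$ are the maximal powers of single letters
  into which it factors. The linear functionals $\beta_i^{\delta,\chi}$ and
  $\beta_i^{b,\chi}$ take the value $1$ at the monomial $1$. If
  $W=X_{i_1}\dotsm X_{i_k}$ has $i_1=i_k=i$, where $k\ge1$, and its blocks are
  $U_1,\dots,U_r$, then
  \[
    \beta_i^{\delta,\chi}(W)=\beta_k^\chi(X_{i_1},\dots,X_{i_k}),
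    \qquad
    \beta_i^{b,\chi}(W)=\beta_r^\chi(U_1,\dots,U_r).
  \]
  Both functionals vanish on all other monomials.
\end{definition}

\section{Resolvents of polynomials in $c$-free variables}
\label{sec:main}

\subsection{A substitution lemma}
The next lemma is the only place where $c$-freeness enters. It says that if
each summand can be replaced by a scalar series in its own resolvent, then all
summands can be replaced at once.

\begin{lemma}
  \label{lem:substitution}
  Let $\alg A_1,\dots,\alg A_n$ be $c$-free and let $a_i\in\ser{\alg A_i}$ be
  proper. Let $f_i^\varphi,f_i^\psi$ be proper scalar series and put
  $g_i=\sum_{j\ne i}f_j^\psi$. Assume that for all $i$ and both $\chi$
  \begin{equation}
    \label{eq:local}
    \chi\bigl((1-g_i-a_i)^{-1}\bigr)=(1-g_i-f_i^\chi)^{-1}.
  \end{equation}
  Then for both $\chi$
  \begin{equation}
    \label{eq:global}
    \chi\bigl((1-a_1-\dots-a_n)^{-1}\bigr)=(1-f_1^\chi-\dots-f_n^\chi)^{-1}.
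  \end{equation}
\end{lemma}

\begin{proof}
  Put $D=1-\sum_jf_j^\psi$. Since $1-g_i-p=D-(p-f_i^\psi)$, for any proper
  series $p$ we have
  \[
    S_i(p):=\sum_{k\ge1}\bigl(D^{-1}(p-f_i^\psi)\bigr)^k=(1-g_i-p)^{-1}D-1.
  \]
  For proper $p_1,\dots,p_n$, expand the geometric series in the middle of the
  next line and collect consecutive factors with equal index:
  \begin{equation}
    \label{eq:alternating}
    \Bigl(1-\sum_ip_i\Bigr)^{-1}D
    =\Bigl(1-\sum_iD^{-1}(p_i-f_i^\psi)\Bigr)^{-1}
    =1+\sum S_{i_1}(p_{i_1})\dotsm S_{i_k}(p_{i_k}).
  \end{equation}
  The last sum runs over all alternating tuples $(i_1,\dots,i_k)$ with $k\ge1$.

  By \eqref{eq:local} we have $\chi(S_i(a_i))=S_i(f_i^\chi)$. In particular
  $\psi(S_i(a_i))=S_i(f_i^\psi)=0$. As $S_i(a_i)\in\ser{\alg A_i}$,
  condition \eqref{eq:cfree} gives
  \[
    \chi\bigl(S_{i_1}(a_{i_1})\dotsm S_{i_k}(a_{i_k})\bigr)
    =S_{i_1}(f_{i_1}^\chi)\dotsm S_{i_k}(f_{i_k}^\chi)
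  \]
  for every alternating tuple. Thus $\chi$ maps the expansion
  \eqref{eq:alternating} for $p_i=a_i$ to the expansion \eqref{eq:alternating}
  for $p_i=f_i^\chi$. Cancelling $D$ gives \eqref{eq:global}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
  \label{thm:main}
  Let $X_1,\dots,X_n$ be $c$-free in
  $(\IC\langle X_1,\dots,X_n\rangle,\varphi,\psi)$ and let
  $A_1,\dots,A_n\in M_N(\IC[[z]])$. For $\chi\in\{\varphi,\psi\}$ put
  \[
    \bPsi=\Bigl(I-z\sum_iA_iX_i\Bigr)^{-1},\qquad
    F_i^\chi=\beta_i^{\delta,\chi}(X_i\bPsi),\qquad
    H_i^\chi=\beta_i^{b,\chi}(\bPsi).
  \]
  Then
  \begin{align}
    F_i^\chi&=\tilde\eta_{X_i}^\chi
      \Bigl(z\bigl(I-z\sum_{j\ne i}A_jF_j^\psi\bigr)^{-1}A_i\Bigr),
      \label{eq:F}\\
    H_i^\chi&=(I-zA_iF_i^\chi)^{-1},\label{eq:H}\\
    \chi(\bPsi)&=\Bigl(I-z\sum_iA_iF_i^\chi\Bigr)^{-1},\label{eq:M}
  \end{align}
  and the system \eqref{eq:F} has no other solution in $M_N(\IC[[z]])$.
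  Consequently, if a polynomial $P$ of degree $m$ has the linearization
  $(1-z^mP)^{-1}=u^t\bPsi v$ with $u,v\in\IC^N$, then
  \[
    \sum_{k\ge0}\chi(P^k)\,z^{mk}
    =u^t\Bigl(I-z\sum_iA_iF_i^\chi\Bigr)^{-1}v.
  \]
\end{theorem}

\begin{remark}
  For two variables $X,Y$ with coefficients $A,B$, identity \eqref{eq:H} turns
  \eqref{eq:F} into $F_X^\chi=\tilde\eta_X^\chi(zH_Y^\psi A)$ and
  $F_Y^\chi=\tilde\eta_Y^\chi(zH_X^\psi B)$. Hence Theorem~\ref{thm:main}
  contains Theorem~4.16 of \cite{CLS}, all identities of Proposition~4.13 there,
  and the extensions stated in the two remarks after that proposition.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The coefficient of $z^d$ on the right of \eqref{eq:F} involves only
  coefficients of the unknowns of order less than $d$, which gives uniqueness.
  The last assertion is immediate from \eqref{eq:M}.

  Let $T=\{t_1,\dots,t_n\}$. The substitution $t_i\mapsto zA_i$ is an algebra
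  homomorphism which respects infinite sums and commutes with linear
  functionals applied to the coefficients. It therefore suffices to prove
  \eqref{eq:F}--\eqref{eq:M} with $t_i$ in place of $zA_i$. From now on
  $\bPsi=(1-\sum_it_iX_i)^{-1}$, so that the coefficient of
  $t_{i_1}\dotsm t_{i_k}$ in $\bPsi$ is the corresponding monomial
  $X_{i_1}\dotsm X_{i_k}$.

  \smallskip
  \emph{Step 1. Solving the system.} By recursion on the degree, as above,
  there are scalar series $\Phi_i^\chi$ with
  \[
    \Phi_i^\chi=\tilde\eta_{X_i}^\chi(K_it_i),
    \qquad\text{where}\quad
    K_i=(1-g_i)^{-1},\quad g_i=\sum_{j\ne i}t_j\Phi_j^\psi.
  \]
  Put $f_i^\chi=t_i\Phi_i^\chi$. Formula \eqref{eq:Meta1} with $s=K_it_i$ gives
  \[
    \chi\bigl((1-g_i-t_iX_i)^{-1}\bigr)
    =\chi\bigl((1-K_it_iX_i)^{-1}\bigr)K_i
    =(1-K_if_i^\chi)^{-1}K_i
    =(1-g_i-f_i^\chi)^{-1}.
  \]
  So Lemma~\ref{lem:substitution} applies to $a_i=t_iX_i$, and
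  \begin{equation}
    \label{eq:generic}
    \chi(\bPsi)=(1-f_1^\chi-\dots-f_n^\chi)^{-1}.
  \end{equation}

  \smallskip
  \emph{Step 2. Cumulants of letters.} Comparing \eqref{eq:generic} with
  \eqref{eq:Meta}, we find
  \[
    f_1^\chi+\dots+f_n^\chi=\sum_{k\ge1}\sum_{i_1,\dots,i_k}
    \beta_k^\chi(X_{i_1},\dots,X_{i_k})\,t_{i_1}\dotsm t_{i_k}.
  \]
  Every word occurring in $f_i^\chi=t_i\,\tilde\eta_{X_i}^\chi(K_it_i)$ begins
  and ends with $t_i$. Hence $f_i^\chi$ is exactly the part of the right-hand
  side with $i_1=i_k=i$, and by Definition~\ref{def:functionals} this part is
  $t_iF_i^\chi$. The letter $t_i$ can be cancelled, so $\Phi_i^\chi=F_i^\chi$.
  This proves \eqref{eq:F} and \eqref{eq:M}.

  \smallskip
  \emph{Step 3. Cumulants of blocks.} Fix $i$ and $\chi$, and put
  $h=(1-f_i^\chi)^{-1}$. Its constant term is $1$, and all its other words
  begin and end with $t_i$. By \eqref{eq:generic} we have
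  $\chi(\bPsi)=1+\sum_jf_j^\chi\,\chi(\bPsi)$. Therefore
  \[
    \chi(\bPsi)=hL,\qquad\text{where}\quad
    L=1+\sum_{j\ne i}f_j^\chi\,\chi(\bPsi)
  \]
  is obtained from $\chi(\bPsi)$ by deleting the words that begin with $t_i$.

  Write $h(W)$ for the coefficient in $h$ of the word corresponding to a
  monomial $W$. Let $W$ begin with $X_i$ and have blocks $U_1,\dots,U_r$. A
  factorization $W=W'W''$ contributes to $hL$ only if $W''$ does not begin with
  $X_i$ and $W'$, which is then nonempty, ends with $X_i$. In other words, the
  cut lies at the end of a block which is a power of $X_i$. Thus
  \[
    \chi(U_1\dotsm U_r)
    =\sum_{l=1}^rh(U_1\dotsm U_l)\,\chi(U_{l+1}\dotsm U_r),
  \]
  where the terms in which $U_l$ is not a power of $X_i$ are zero. This is the
  recursion \eqref{eq:recursion}, so $h(W)=\beta_r^\chi(U_1,\dots,U_r)$ by
  induction on $r$. By Definition~\ref{def:functionals} we conclude that
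  $h=H_i^\chi$, which is \eqref{eq:H}.
\end{proof}

\begin{example}
  For two variables $X,Y$ we have $K_1=1+\psi(Y)t_2+\dotsb$, so the word
  $t_1t_2t_1$ has coefficient $\beta_2^\varphi(X,X)\psi(Y)$ in $f_1^\varphi$.
  Extracting this word from \eqref{eq:generic} gives the familiar rule
  \[
    \varphi(XYX)=\bigl(\varphi(X^2)-\varphi(X)^2\bigr)\psi(Y)
    +\varphi(X)^2\varphi(Y).
  \]
\end{example}

\section{Application to VNRP}
\label{sec:vnrp}

Lemma~\ref{lem:substitution} also gives the characterization of $c$-freeness
in \cite[Theorem~3.5]{CLS}, whose free case is due to \cite{FMNS}; see also
\cite{JL}. Here $\alg M$ is again arbitrary.

\begin{notation}
  A noncrossing partition of $\{1,\dots,m\}$ is \emph{irreducible} if $1$ and
  $m$ belong to the same block, called the \emph{outer} block. Every other
  block has a \emph{parent}, the innermost block in which it is nested. For a
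  colouring $c:\{1,\dots,m\}\to\{1,\dots,n\}$, let $\alg V(c)$ be the set of
  irreducible noncrossing partitions with monochromatic blocks in which no block
  has the colour of its parent. The last condition is VNRP. We write
  $\beta_\pi^{\chi,\psi}(x_1,\dots,x_m)$ for the product, over the blocks of
  $\pi$, of the Boolean cumulants of the corresponding subtuples, taken with
  respect to $\chi$ for the outer block and $\psi$ for all others.
\end{notation}

\begin{theorem}
  Let $\alg A_1,\dots,\alg A_n$ be unital subalgebras which are free with
  respect to $\psi$. They are $c$-free if and only if
  \begin{equation}
    \label{eq:vnrp}
    \beta_m^\varphi(x_1,\dots,x_m)
    =\sum_{\pi\in\alg V(c)}\beta_\pi^{\varphi,\psi}(x_1,\dots,x_m)
  \end{equation}
  for all $m\ge1$, all colourings $c$ and all $x_k\in\alg A_{c(k)}$.
\end{theorem}

\begin{proof}
  Assume $c$-freeness and fix $c$ and $x_1,\dots,x_m$. Let
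  $T=\{t_1,\dots,t_m\}$ and $a_i=\sum_{c(k)=i}t_kx_k$. Define
  \[
    f_i^\chi=\sum_{r\ge1}\ \sum_{\substack{k_1,\dots,k_r\\ c(k_1)=i}}\
    \sum_{\pi\in\alg V(c(k_1),\dots,c(k_r))}
    \beta_\pi^{\chi,\psi}(x_{k_1},\dots,x_{k_r})\,t_{k_1}\dotsm t_{k_r},
  \]
  and put $g_i=\sum_{j\ne i}f_j^\psi$ and $K_i=(1-g_i)^{-1}$. A partition in
  this sum consists of an outer block of colour $i$ and, in each gap of that
  block, an arbitrary and possibly empty sequence of irreducible partitions with
  VNRP whose outer colours differ from $i$. Each gap therefore contributes a
  factor $K_i$:
  \[
    f_i^\chi=\sum_{r\ge1}\ \sum_{k_1,\dots,k_r\in c^{-1}(i)}
    \beta_r^\chi(x_{k_1},\dots,x_{k_r})\,t_{k_1}K_it_{k_2}\dotsm K_it_{k_r}.
  \]
  Now \eqref{eq:Meta} with $s_k=K_it_k$, $k\in c^{-1}(i)$, gives
  $\chi((1-K_ia_i)^{-1})=(1-K_if_i^\chi)^{-1}$. Multiplying by $K_i$ on the
  right yields \eqref{eq:local}, so \eqref{eq:global} holds. Comparing it with
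  \eqref{eq:Meta}, we see that the coefficient of $t_1\dotsm t_m$ in
  $\sum_if_i^\varphi$ is $\beta_m^\varphi(x_1,\dots,x_m)$. This is
  \eqref{eq:vnrp}.

  Conversely, assume \eqref{eq:vnrp}. Let $m\ge2$, let $c$ be alternating and
  let $\psi(x_k)=0$ for all $k$. Every noncrossing partition has a block which
  is an interval. For $\pi\in\alg V(c)$ such a block is a singleton, because
  neighbours have different colours. It is then not the outer block, and
  contributes a factor $\psi(x_k)=0$. Hence $\beta_m^\varphi(x_1,\dots,x_m)=0$,
  and the same holds for every initial segment of length at least $2$. The
  recursion \eqref{eq:recursion} reduces to
  $\varphi(x_1\dotsm x_m)=\varphi(x_1)\varphi(x_2\dotsm x_m)$, and
  \eqref{eq:cfree} follows by induction.
\end{proof}

\end{document}
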